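\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\begin{document}

\title{On the Equivalence of Synchronous and Asynchronous Coordination:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Pan (2024) on binary
coordination games: $T$ rounds of simultaneous, irreversible commitment
guarantee the same outcome as the best assignment of the players to $T$
successive dates. Both settings are cases of one game, in which each player
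has a set of dates at which she may act. We show that its least monotone
subgame perfect outcome is the greatest set of players reachable by a
\emph{plan}, an assignment of dates built by two elementary rules. A plan
lists each player at most once, and the equivalence follows. The same argument
yields Pan's recursive characterization and identifies all optimal
assignments. It needs no weakest link games, no tree-depth and no fixed point
theorem.
\end{abstract}

\section{Introduction}

Firms choosing a standard, backers of a project and creditors of a bank may
all prefer the outcome in which everyone takes part, and still stay out for
fear that the others will. Timing offers two remedies. In the synchronous
setting, every player may commit publicly and irreversibly in any of $T$
rounds. In the asynchronous setting, a designer assigns each player one of $T$
dates, at which she decides once and for all.

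\citet{Pan} proved that the two remedies are equally powerful when each is
judged by its least monotone subgame perfect Nash equilibrium (MSPNE) outcome.
The synchronous game achieves exactly what the best asynchronous design
achieves, and an optimal design can be read off a recursion that solves the
synchronous game. The original proof treats the two games separately.
Synchronous equilibria are transformed so that nobody commits early, a least
outcome is shown to exist, and the recursion is derived. The stage game is
then reduced to a weakest link game, which is solved by the tree-depth of a
directed graph. The asynchronous game is analyzed by iterated dominance,
translated into graphs, and related to tree-depth in turn.

This paper replaces both branches by a single equilibrium argument. We give
each player an arbitrary set of dates and ask what can force a group of
players to take the high action. There are two reasons. A player \emph{leads}
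if her commitment would draw in enough later movers to make it worthwhile.
Conclusions can also be \emph{chained}: once a group is known to take the high
action, the others may take this for granted. A plan records the date of each
leader in such an argument. We show that the least MSPNE outcome is the
greatest set reachable by a plan that respects the available dates. No
argument needs to force the same player twice. Hence a plan for the
synchronous game is already an asynchronous design, which is the equivalence.

The equivalence of outcomes rests on three short lemmas and one proposition.
We also prove the recursion and the statement about its policy function, so
that Theorems 1 and 3 of \citet{Pan} are both covered. Pan's non-degeneracy
assumptions, which exclude dominant actions, are not needed. The only outside
result we use is the one-shot deviation principle.

\subsection{Related Literature}

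The model, the solution concept and the two theorems are due to \citet{Pan},
whose proof is the only earlier one we know. Our two rules are Pan's
operations ``delete'' and ``divide'', used to build assignments of dates
rather than to compute a value. The deviation argument in the first half of
Proposition~\ref{prop:least} also appears there, separately for each game.
What we add is the common game with arbitrary sets of dates, the observation
that plans survive the removal of players, and the resulting equilibrium,
which attains the least outcome for all timing structures at once.

That an early mover can start a bandwagon goes back to \citet{FS} and
\citet{Gale95}. \citet{Gale01} studies general games with irreversible
actions. \citet{LM} and \citet{CKLS} show how asynchronous moves select
efficient outcomes in repeated games and revision games. Chaining players one
at a time is the familiar divide-and-conquer argument of \citet{Segal} and
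\citet{Winter}.

The nested shape of a plan is known in graph theory and program analysis. It
resembles the directed elimination forests of \citet{McN}, discussed by
\citet{Gruber}, and the weak topological orderings of \citet{Bourdoncle}.
Pan's directed tree-depth, normalized to equal one on a single vertex, is one
plus the cycle rank of \citet{Eggan}. We use no results from this literature.

Section~\ref{sec:model} sets up the model and defines plans.
Section~\ref{sec:char} determines the least outcome and states the recursion.
Section~\ref{sec:equiv} proves the equivalence, Section~\ref{sec:ext} extends
it, and Section~\ref{sec:conc} concludes. The two longer proofs are in
Appendix~\ref{app}.

\section{Model Setup}\label{sec:model}

\subsection{Stage Game}

A stage game $\Gamma$ has a finite set $N$ of players, each of whom takes
action $0$ or action $1$. A player who takes action $1$ \emph{adopts}. We
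identify an action profile with its set $X\subseteq N$ of adopters and write
$u_i(X)$ for the payoff of player $i$. Let $X+i=X\cup\{i\}$ and
$X-i=X\setminus\{i\}$. For $X\subseteq N-i$, let
$u_i^*(X)=\max\{u_i(X),u_i(X+i)\}$. Throughout we maintain Assumption~1 of
\citet{Pan}.\footnote{The strict inequality in part 2 is printed there with an
undefined function $f$. We read $f$ as $u_i^*$, the function introduced in the
same sentence.}

\begin{assumption}\label{ass}
For every player $i$ and all $X\subsetneq Y\subseteq N-i$:
\begin{enumerate}
\item \emph{Single crossing.} If $u_i(X+i)\ge u_i(X)$, then
$u_i(Y+i)\ge u_i(Y)$. The same holds with both inequalities strict.
\item \emph{Common interests.} $u_i^*(Y)\ge u_i^*(X)$. The inequality is
strict if $u_i^*(Y)=u_i(Y+i)$ and $u_i^*(X)=u_i(X)$.
\item \emph{Deviation-proofness.} If $u_i(Y+i)\ge u_i(X)$, then
$u_i(Y+i)\ge u_i(Y)$. The same holds with both inequalities strict.
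\end{enumerate}
\end{assumption}

The players who strictly prefer to adopt against the profile $X$ form the set
\[
B(X)=\{i\in N: u_i(X+i)>u_i(X-i)\}.
\]
Whether $i\in B(X)$ does not depend on whether $i\in X$. Payoffs enter the
rest of the paper only through the following lemma.

\begin{lemma}\label{lem:payoff}
Let $X\subseteq Y$. Then $B(X)\subseteq B(Y)$, and for every
$i\in Y\setminus X$,
\[
u_i(Y)>u_i(X)\iff i\in B(Y).
\]
\end{lemma}

\begin{proof}
The inclusion is single crossing. If $X=Y-i$, the equivalence is the
definition of $B$. Otherwise $X\subsetneq Y-i$, and ``$\Rightarrow$'' is
deviation-proofness. If $i\in B(Y)$, common interests gives
$u_i(Y)=u_i^*(Y-i)\ge u_i^*(X)\ge u_i(X)$, and the first inequality is strict
whenever the second is an equality.
\end{proof}

\subsection{Synchronous and Asynchronous Games}

Fix a horizon $T\ge1$. A \emph{calendar} is a set
$M\subseteq N\times\{1,\dots,T\}$, where $(i,t)\in M$ means that player $i$
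may adopt at date $t$. Let $M_t=\{i:(i,t)\in M\}$, and let $M_{\ge t}$ be the
set of pairs in $M$ whose date is at least $t$.

The \emph{calendar game} starts from a set $C_0$ of adopters, which is empty
unless stated otherwise. At date $t$, everyone observes the history
$h=(C_0,\dots,C_{t-1})$, and the players in $M_t\setminus C_{t-1}$ decide
simultaneously whether to adopt. Adding those who do to $C_{t-1}$ gives $C_t$.
Histories at date $T+1$ are terminal. The outcome is $C_T$, and player $i$
receives $u_i(C_T)$.

Pan's two games are special cases.
\begin{itemize}
\item The \emph{synchronous game} has the full calendar
$N\times\{1,\dots,T\}$.
\item An \emph{asynchronous game} has a calendar that gives each player
exactly one date. We call such a calendar a \emph{partition}. As in Pan's
definition, its blocks $M_1,\dots,M_T$ are not required to be nonempty.
\end{itemize}

\subsection{Solution Concept}

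Following \citet{Pan}, we consider pure strategies. A strategy profile $s$
assigns to each nonterminal history $h=(C_0,\dots,C_{t-1})$ the next set of
adopters $s(h)$, with $C_{t-1}\subseteq s(h)\subseteq C_{t-1}\cup M_t$.
Histories at the same date are ordered by componentwise inclusion.

\begin{definition}[MSPNE]
A profile $s$ is \emph{monotone} if $h\le h'$ implies $s(h)\subseteq s(h')$.
An MSPNE is a monotone subgame perfect equilibrium.
\end{definition}

For the synchronous and asynchronous games this is Pan's definition in set
notation. Let $o(h)$ denote the outcome when $s$ is played from $h$ onward. If
$s$ is monotone, ordered histories stay ordered as play continues, so
$h\le h'$ implies $o(h)\subseteq o(h')$.

We use the one-shot deviation principle \citep[Theorem 4.1]{FT}: in a finite
multi-stage game with observed actions, a profile is subgame perfect if and
only if there is no history at which a player gains by changing her action
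there and following her strategy afterward.

\subsection{Plan Preliminaries}

\begin{definition}[Plan]
A set $P$ of player--date pairs is a \emph{plan from $C$ to $Y$}, written
$P:C\to Y$, if this can be derived from the empty plans $\emptyset:C\to C$
(one for each $C\subseteq N$) by finitely many uses of two rules.
\begin{description}
\item[Chain.] If $P:C\to D$ and $Q:D\to Y$, then $P\cup Q:C\to Y$.
\item[Lead.] If $Q:C+i\to Y$ with $i\in B(Y)\setminus C$, and the date $t$ is
strictly earlier than every date in $Q$, then $Q+(i,t):C\to Y$.
\end{description}
\end{definition}

Applying Lead to an empty plan shows that
\begin{equation}\label{eq:single}
\{(i,t)\}:C\to C+i\qquad
\text{for every $i\in B(C)\setminus C$ and every date $t$.}
\end{equation}
Chain places no condition on dates. Its order is the order of the reasoning,
which need not be the order of play.

\begin{example}
In this game from \citet{Pan} there are four players, each of whom wants to
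adopt exactly when all the players she needs do. Players 1 and 2 need each
other, player 3 needs 2 and 4, and player 4 needs 1 and 3. By
\eqref{eq:single} and Lead,
\[
\{(1,1),(2,2)\}:\emptyset\to\{1,2\}
\qquad\text{and}\qquad
\{(3,1),(4,2)\}:\{1,2\}\to N.
\]
Chain gives a plan from $\emptyset$ to $N$ in which players 1 and 3 move at
date 1 and the others at date 2. Player 3 takes player 2's adoption for
granted although it comes later.
\end{example}

For $Z\subseteq N$, let $P^{-Z}$ be obtained from $P$ by removing the pairs
whose player lies in $Z$.

\begin{lemma}\label{lem:plan}
Let $P:C\to Y$.
\begin{enumerate}
\item[(a)] We have $C\subseteq Y$ and $Y\setminus C\subseteq B(Y)$. The plan
lists each player of $Y\setminus C$ exactly once and lists nobody else.
\item[(b)] For every $Z\subseteq N$, we have $P^{-Z}:C\cup Z\to Y\cup Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts hold for empty plans. Both rules preserve (a), because $B$ is
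monotone, and Chain clearly preserves (b). Suppose that $P=Q+(i,t)$ is
obtained by Lead. By induction, $Q^{-Z}:(C\cup Z)+i\to Y\cup Z$. If $i\in Z$,
this is (b). If $i\notin Z$, apply Lead again, using
$i\in B(Y)\subseteq B(Y\cup Z)$.
\end{proof}

\section{Calendar Game: Characterization}\label{sec:char}

\subsection{Theoretical Characterization}

Fix a calendar $M$. We first identify the candidate for the least outcome.

\begin{lemma}\label{lem:closure}
Let $1\le t\le T+1$ and $C\subseteq N$. Among the sets reachable from $C$ by a
plan contained in $M_{\ge t}$ there is a greatest one, denoted $F_t(C)$. The
map $F_t$ is monotone, and $F_t(F_t(C))=F_t(C)$.
\end{lemma}

\begin{proof}
The set $C$ is reachable. If $P:C\to Y$ and $Q:C\to Y'$, then
$P\cup Q^{-Y}:C\to Y\cup Y'$ by Lemma~\ref{lem:plan}(b) and Chain. So the
union of all reachable sets is reachable. Monotonicity follows from
Lemma~\ref{lem:plan}(b), and the last claim follows from Chain.
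\end{proof}

Clearly $F_{T+1}(C)=C$, and $C\subseteq F_{t+1}(C)\subseteq F_t(C)$ for
$t\le T$. The next proposition contains all of our equilibrium analysis.

\begin{proposition}\label{prop:least}
For every calendar $M$ and initial set $C_0$, the set $F_1(C_0)$ is the least
MSPNE outcome: it is an MSPNE outcome, and every MSPNE outcome contains it.
\end{proposition}

The proof is in Appendix~\ref{app}, and the idea is as follows. No equilibrium
can leave a leader out. By adopting she would lose none of the other adopters,
because strategies are monotone, and she would gain her followers. Conversely,
let a player who may move at date $t$ adopt exactly when she belongs to
$F_t(C)$, where $C$ is the current set of adopters. If anyone else gained by
adopting, Lead would add her to $F_t(C)$, which is already the greatest
reachable set.

\subsection{Recursive Characterization}

Let $\phi(T)$ be the least MSPNE outcome of the synchronous game with horizon
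$T$, and let $\tau_\Gamma(X)=\min\{T\ge1:X\subseteq\phi(T)\}$. A minimum over
the empty set is $\infty$. This subsection recovers Pan's recursion for
$\tau_\Gamma$. In Section~\ref{sec:equiv} the recursion is needed only for the
statement about policy functions.

Call a pair $C\subseteq Y$ \emph{sufficient} if $Y\setminus C\subseteq B(Y)$.
For such a pair, let $\Gamma[C,Y]$ be the stage game among the players of
$Y\setminus C$ in which $C$ is held at action $1$ and $N\setminus Y$ at action
$0$.\footnote{In Pan's notation, $\underline\Gamma(Y)=\Gamma[\emptyset,Y]$ and
$\overline\Gamma(N\setminus C)=\Gamma[C,N]$. The strictly sufficient sets of
$\Gamma[C,Y]$ are the nonempty sets $D\setminus C$ with $D\subseteq Y$ and
$(C,D)$ sufficient. Pan's non-degeneracy assumption makes $(\emptyset,N)$
sufficient, and then $\tau(\Gamma)=\tau(\emptyset,N)$.} Its synchronous game
with horizon $k$ is the calendar game with calendar
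$(Y\setminus C)\times\{1,\dots,k\}$ and initial set $C$. Let $\tau(C,Y)$ be
the least $k\ge1$ for which $Y$ is the only MSPNE outcome of this game. By
Proposition~\ref{prop:least} and Lemma~\ref{lem:plan}(a), for every $k\ge1$,
\begin{equation}\label{eq:tau}
\tau(C,Y)\le k\iff
\text{some plan from $C$ to $Y$ uses only dates in $\{1,\dots,k\}$.}
\end{equation}
Since the rules only compare dates, any $k$ consecutive dates may replace
$\{1,\dots,k\}$. Applying Lead once for each player of $Y\setminus C$ shows
that $\tau(C,Y)$ is finite.

\begin{theorem}[Pan's Theorem 1]\label{thm:rec}
For every $X\subseteq N$,
\begin{equation}\label{eq:target}
\tau_\Gamma(X)=\min\{\tau(\emptyset,Y):X\subseteq Y\subseteq B(Y)\}.
\end{equation}
Let $(C,Y)$ be sufficient. If $C=Y$, then $\tau(C,Y)=1$. If some
$i\in Y\setminus C$ lies in $B(C)$, then $\tau(C,Y)=\tau(C+i,Y)$. Otherwise,
\begin{equation}\label{eq:rec}
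\tau(C,Y)=\min\Big\{1+\min_{i\in Y\setminus C}\tau(C+i,Y),\
\min_D\,\max\{\tau(C,D),\tau(D,Y)\}\Big\},
\end{equation}
where $D$ ranges over the sets with $C\subsetneq D\subsetneq Y$ and $(C,D)$
sufficient. The formulas remain true if $Y$ in \eqref{eq:target} must also be
a Nash equilibrium of $\Gamma$, and $D\setminus C$ in \eqref{eq:rec} must also
be a Nash equilibrium of $\Gamma[C,Y]$.
\end{theorem}

By \eqref{eq:tau} this is a statement about plans, and the two terms of
\eqref{eq:rec} correspond to Lead and Chain. The proof is in
Appendix~\ref{app}.

Pan calls the three reductions \emph{dominate $i$} (the case $i\in B(C)$),
\emph{delete $i$} and \emph{divide at $D$} (the two terms of \eqref{eq:rec}).
A \emph{policy function} selects, at each sufficient pair with $C\ne Y$, a
reduction that attains $\tau(C,Y)$. Given a window of at least $\tau(C,Y)$
consecutive dates, it assigns dates to the players of $Y\setminus C$ as
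follows.
\begin{itemize}
\item \emph{Dominate $i$:} give $i$ any date in the window, and treat
$(C+i,Y)$ on the same window.
\item \emph{Delete $i$:} give $i$ the first date, and treat $(C+i,Y)$ on the
remaining dates.
\item \emph{Divide at $D$:} treat both $(C,D)$ and $(D,Y)$ on the same window.
\end{itemize}
Each new window is long enough because the selected reduction attains
$\tau(C,Y)$.

\section{Equivalent Characterization}\label{sec:equiv}

The equivalence now follows from the fact that a plan lists nobody twice.

\begin{theorem}[Pan's Theorem 3]\label{thm:equiv}
Fix a stage game and a horizon $T$.
\begin{enumerate}
\item The synchronous game has a least MSPNE outcome $\phi(T)$. Every
asynchronous game has a least MSPNE outcome, and it is contained in $\phi(T)$.
\item Some partition has least MSPNE outcome $\phi(T)$ and is therefore
optimal. The optimal partitions are exactly those that contain a plan from
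$\emptyset$ to $\phi(T)$.
\item Let any policy function assign dates to the players of $\phi(T)$,
starting from the pair $(\emptyset,\phi(T))$ and the window $\{1,\dots,T\}$.
Give the other players arbitrary dates. The resulting partition is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:least}, the least outcome under any calendar is the
greatest set reachable from $\emptyset$ by a plan contained in that calendar.
Every partition is contained in the full calendar, which gives part 1. It also
follows that a partition attains $\phi(T)$ if and only if it contains a plan
from $\emptyset$ to $\phi(T)$. The full calendar contains such a plan. By
Lemma~\ref{lem:plan}(a) this plan gives each player at most one date, so it
extends to a partition. This proves part 2.

For part 3, the pair $(\emptyset,\phi(T))$ is sufficient by
Lemma~\ref{lem:plan}(a), and $\tau(\emptyset,\phi(T))\le T$ by \eqref{eq:tau}.
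By induction on $|Y\setminus C|$, the dates that a policy function assigns at
$(C,Y)$ form a plan from $C$ to $Y$: deleting is Lead, dividing is Chain, and
dominating is \eqref{eq:single} followed by Chain. Now apply part 2.
\end{proof}

Part 3 spells out Pan's statement that the optimal partition coincides with
the policy function. Optimal partitions are generally not unique, and part 2
describes all of them.

\section{Extension}\label{sec:ext}

The proof of parts 1 and 2 does not require the calendar to be full. It
therefore also covers players who arrive late, face deadlines, or can act only
on certain dates.

\begin{corollary}
Let $M$ be a calendar in which every player has at least one date. Some
partition contained in $M$ has the same least MSPNE outcome as $M$, and the
least MSPNE outcome of every partition contained in $M$ is a subset of that
outcome.
\end{corollary}

\begin{proof}
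Take a plan in $M$ from $\emptyset$ to $F_1(\emptyset)$, and give each
unlisted player one of her dates. By Lemma~\ref{lem:plan}(a), the result is a
partition. Every plan contained in a subset of $M$ is contained in $M$, so
both claims follow from Proposition~\ref{prop:least}.
\end{proof}

\section{Conclusion}\label{sec:conc}

Under any calendar, the adoption that monotone equilibrium guarantees is
exactly the adoption that can be derived by leading and chaining. Such a
derivation uses a single opportunity of each adopter. A designer who keeps
that opportunity and removes her others leaves the least outcome unchanged.
This is why $T$ synchronous rounds and the best asynchronous design with $T$
dates guarantee the same outcome.

\appendix

\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:least}]
\emph{Step 1: every MSPNE outcome contains $F_1(C_0)$.}
Fix an MSPNE $s$. We claim that for every $t\le T+1$, every plan $P:C\to Y$
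contained in $M_{\ge t}$, and every history $h$ at date $t$,
\[
o(h)\supseteq C\quad\Longrightarrow\quad o(h)\supseteq Y.
\]
Step 1 follows by applying the claim to the initial history and a plan from
$C_0$ to $F_1(C_0)$.

We use induction on the derivation of $P$. The claim is trivial for an empty
plan. For Chain, apply the induction hypothesis twice at $h$. For Lead, let
$P=Q+(i,r)$, where $r\ge t$, $i\in B(Y)$, and $Q:C+i\to Y$ is contained in
$M_{\ge r+1}$. Extending $h$ along $s$ does not change $o(h)$, so we may
assume that $h$ is at date $r$.

The history $h'=(h,s(h)+i)$ is feasible because $(i,r)\in M$. Since
$h'\ge(h,s(h))$ and adoption is irreversible,
\[
o(h')\supseteq o(h)+i\supseteq C+i.
\]
The induction hypothesis for $Q$ at $h'$ gives $o(h')\supseteq Y$, so
$i\in B(o(h'))$. If $i\notin o(h)$, then $h'$ results from a deviation by $i$
at $h$, and this deviation is profitable by Lemma~\ref{lem:payoff}. Hence
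$o(h)\supseteq C+i$. The induction hypothesis for $Q$ at $h$ now gives
$o(h)\supseteq Y$.

\medskip
\emph{Step 2: $F_1(C_0)$ is an MSPNE outcome.}
At a history $h$ at date $t\le T$ whose current set of adopters is $C$, put
\[
X=F_t(C),\qquad s(h)=S=C\cup(M_t\cap X).
\]
The profile $s$ is monotone because $F_t$ is.

To find its outcome, take a plan $P:C\to X$ in $M_{\ge t}$. Every player whom
$P$ lists at date $t$ lies in $M_t\cap X\subseteq S$. So $P^{-S}$ is contained
in $M_{\ge t+1}$, and it is a plan from $S$ to $X$ by
Lemma~\ref{lem:plan}(b). Thus
$X\subseteq F_{t+1}(S)\subseteq F_t(S)\subseteq F_t(X)=X$, that is,
\begin{equation}\label{eq:next}
F_{t+1}(S)=F_t(S)=X.
\end{equation}
Since $F_{T+1}$ is the identity, backward induction on $t$ gives $o(h)=F_t(C)$
at every history.

It remains to check a one-shot deviation at $h$ by a player
$i\in M_t\setminus C$.
\begin{itemize}
\item If $i\notin X$, she deviates by adopting. The outcome is
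$Y=F_{t+1}(S+i)$, which contains $X+i$ by \eqref{eq:next}. If $i$ were in
$B(Y)$, Lead with the pair $(i,t)$ would give $Y\subseteq F_t(S)=X$, which is
false. So $i\notin B(Y)$, and $u_i(Y)\le u_i(X)$ by Lemma~\ref{lem:payoff}.
\item If $i\in X$, she deviates by not adopting. The outcome is
$Z=F_{t+1}(S-i)\subseteq X$. If $i\in Z$, then $Z\supseteq S$, so
$Z=F_{t+1}(Z)\supseteq X$ and the outcome is unchanged. If $i\notin Z$, then
$u_i(X)>u_i(Z)$ by Lemma~\ref{lem:payoff}, because
$i\in X\setminus C\subseteq B(X)$ by Lemma~\ref{lem:plan}(a).
\end{itemize}
Hence $s$ is an MSPNE, and its outcome is $F_1(C_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
\emph{Step 1: formula \eqref{eq:target}.}
If $X\subseteq Y\subseteq B(Y)$ and $k=\tau(\emptyset,Y)$, then
$X\subseteq Y\subseteq\phi(k)$ by \eqref{eq:tau} and
Proposition~\ref{prop:least}. Conversely, let $X\subseteq\phi(k)$ and put
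$Y=\phi(k)$. This is the greatest set reachable from $\emptyset$ by a plan
with dates in $\{1,\dots,k\}$, so $Y\subseteq B(Y)$ and
$\tau(\emptyset,Y)\le k$. No player outside $Y$ lies in $B(Y)$, for
\eqref{eq:single} and Chain would add her to $Y$. So $Y$ is also a Nash
equilibrium.

\medskip
\emph{Step 2: four inequalities.}
Let $(C,Y)$ be sufficient, $i\in Y\setminus C$ and $C\subseteq D\subseteq Y$.
The pairs $(C+i,Y)$ and $(D,Y)$ are then sufficient. In view of
\eqref{eq:tau},
\begin{align*}
\tau(D,Y)&\le\tau(C,Y)
  &&\text{by Lemma~\ref{lem:plan}(b),}\\
\tau(C,Y)&\le\tau(C+i,Y)
  &&\text{if $i\in B(C)$, by \eqref{eq:single} and Chain,}\\
\tau(C,Y)&\le1+\tau(C+i,Y)
  &&\text{by Lead,}\\
\tau(C,Y)&\le\max\{\tau(C,D),\tau(D,Y)\}
  &&\text{if $(C,D)$ is sufficient, by Chain.}
\end{align*}
The case $C=Y$ of the theorem is trivial. The first two inequalities settle
the case $i\in B(C)$, and the last two give ``$\le$'' in \eqref{eq:rec}.

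\medskip
\emph{Step 3: ``$\ge$'' in \eqref{eq:rec}.}
Suppose that $C\ne Y$ and that no player of $Y\setminus C$ lies in $B(C)$. Let
$k=\tau(C,Y)$ and $M=(Y\setminus C)\times\{1,\dots,k\}$, and take a plan from
$C$ to $Y$ in $M$. Its derivation contains a use of Lead whose conclusion
starts at $C$. To find one, work backward from the last step, and at each use
of Chain pass to the first of its two plans that is nonempty. Hence there are
a player $i\in Y\setminus C$ and a plan $Q:C+i\to D_0$ in $M_{\ge2}$ with
$i\in B(D_0)$. Since $i\notin B(C)$, we have $D_0\ne C+i$. So $Q$ is nonempty
and $k\ge2$.

Put $D=F_2(C+i)$. Then $D_0\subseteq D\subseteq Y$, so $i\in B(D)$. If $D=Y$,
then $1+\tau(C+i,Y)\le k$, and we are done. Otherwise
$C\subsetneq D\subsetneq Y$, and Lead with the pair $(i,1)$ gives a plan from
$C$ to $D$ in $M$. So $(C,D)$ is sufficient and $\tau(C,D)\le k$, while
$\tau(D,Y)\le k$ by Step 2. Finally, no player of $Y\setminus D$ lies in
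$B(D)$, for \eqref{eq:single} at date $k$ and Chain would add her to $D$. Thus
$D\setminus C$ is a Nash equilibrium of $\Gamma[C,Y]$. This proves
\eqref{eq:rec}, both with and without the Nash requirement.
\end{proof}

\end{document}
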